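# A Liouville argument for the Gelfand–Graev module of SO(2N+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakić and Savin classified the modules over an affine Hecke algebra of type $\tilde C_n$ that are free of rank one over the Bernstein subalgebra. They used this to determine the Bernstein components of the Gelfand–Graev representation of $p$-adic $\mathrm{SO}(2N+1)$. We give a short proof of both results. The classification follows from the fact that a Laurent polynomial which is finite at $0$ and $\infty$ is constant. The Gelfand–Graev module is then identified because a nonconstant function of the form $u+\kappa/X$ cannot take the same value twice.

## 1. Statements and previous work

### 1.1. The algebras

Let $A=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}]$ and fix $a,b,c\in\mathbb C^\times$. The index $i$ runs over $1,\dots,n-1$ in *type A* and over $1,\dots,n$ in *type C*. To each $i$ attach an involution $s_i$ of $A$, a monomial $Y_i$, a scalar $Q_i$ and a rational function $z_i$ of $Y_i$:

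| | $s_i$ | $Y_i$ | $Q_i$ | $z_i$ |
|---|---|---|---|---|
| $i<n$ | $X_i\leftrightarrow X_{i+1}$ | $X_i/X_{i+1}$ | $c$ | $\dfrac{(c-1)Y_i}{Y_i-1}$ |
| $i=n$ | $X_n\mapsto X_n^{-1}$ | $X_n$ | $ab$ | $\dfrac{(ab-1)Y_n^2+(a-b)Y_n}{Y_n^2-1}$ |

The affine Hecke algebra $H$ is generated by $A$ and elements $T_i$, subject to the braid relations and

$$T_i^2=(Q_i-1)T_i+Q_i, \tag{1}$$

$$T_ih=h^{s_i}T_i+z_i\,(h-h^{s_i})\qquad(h\in A). \tag{2}$$

Reversing all products preserves these relations, so we may regard right modules as left modules. From the table,

$$z_i+z_i^{s_i}=Q_i-1,\qquad z_i(0)=0,\qquad z_i(\infty)=Q_i-1. \tag{3}$$

Let $H_0$ be the subalgebra generated by the $T_i$. In type C put

$$T_0=a\,c^{\,n-1}X_1\,(T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1)^{-1},$$

and let $H_n$ be the subalgebra generated by $T_0,\dots,T_{n-1}$.

**Theorem A.** *Let $V$ be an $H$-module that is free of rank one over $A$. Then $V$ has a basis vector $v$ such that $T_iv\in\mathbb Cv$ for all $i<n$ and, in type C, either $T_nv\in\mathbb Cv$ or*

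$$T_nv=(Q_n-1+\kappa X_n^{-1})\,v\quad\text{for some }\kappa\in\mathbb C^\times. \tag{4}$$

*If (4) holds, then $V\cong H\otimes_{H_n}\epsilon$ for a character $\epsilon$ of $H_n$. Otherwise $V\cong H\otimes_{H_0}\epsilon$ for a character $\epsilon$ of $H_0$.*

### 1.2. The groups

Let $F$ be a non-Archimedean local field with uniformizer $\varpi$ and residue field of order $q$. Write $\nu=|\det|$. Let $G$ be the split group $\mathrm{SO}(2N+1,F)$, let $U$ be the unipotent radical of a Borel subgroup, and let $\psi$ be a nondegenerate character of $U$. The Gelfand–Graev representation of a standard Levi subgroup $L$ is
$$W_L=\text{c-ind}_{U\cap L}^L\psi.$$
All nondegenerate characters of $U\cap L$ are conjugate under the torus, so "generic" is unambiguous.

As in [BS], consider

$$M=\mathrm{GL}_k(F)^n\times \mathrm{SO}(2n_0+1,F),\qquad \tau=\rho^{\otimes n}\otimes\sigma,$$

where $\rho$ and $\sigma$ are irreducible, unitary and cuspidal, and $\sigma$ is generic. Arbitrary components are treated in §4.

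Let $M^\circ$ be the common kernel of the unramified characters of $M$. Let $\tau_0$ be an irreducible summand of $\tau|_{M^\circ}$. For a standard Levi subgroup $L\supseteq M$ put

$$E=\text{c-ind}_{M^\circ}^M\tau_0,\qquad \Gamma_L=i_M^LE,\qquad \Pi=\operatorname{Hom}_G(\Gamma_G,W_G),$$

where $i_M^L$ is normalized induction along the standard parabolic subgroup. Up to isomorphism, $E$ does not depend on $\tau_0$.

We recall Heiermann's description of $\operatorname{End}_G(\Gamma_G)$ [H1, H2], in the coordinates of [BS, §2.5]. Let $t$ be the number of unramified characters that fix $\rho$ under twisting. For an unramified character $\chi=\bigotimes_j\chi_j\circ\det$ of $M$, put $X_j(\chi)=\chi_j(\varpi)^t$. Then $\operatorname{End}_M(E)=A$. The surjection $p_\chi:E\to\tau\otimes\chi$ extending the inclusion of $\tau_0$ satisfies $p_\chi\circ h=h(\chi)p_\chi$ for $h\in A$.

The algebra $\operatorname{End}_G(\Gamma_G)$ is $H$ with $c=q^t$, of the following type.

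* If no unramified twist of $\rho$ is self-dual, it has type A.
* Otherwise take $\rho$ self-dual. The other self-dual twist is $\rho^-=\rho\otimes(\eta\circ\det)$, with $\eta$ unramified and $\eta(\varpi)^t=-1$. Let $\alpha,\beta\ge0$ be the exponents at which $\nu^\alpha\rho\rtimes\sigma$ and $\nu^\beta\rho^-\rtimes\sigma$ reduce, labelled so that $\alpha\ge\beta$. Then $H$ has type C, with $a=q^{t\alpha}$ and $b=q^{t\beta}$.

Let $L_i$ be the Levi subgroup obtained by merging the $i$-th factor of $M$ with the next one. The generator $T_i$ is built from the intertwining operator of $L_i$, and is induced from an endomorphism of $\Gamma_{L_i}$.

When $\beta=0$, the theorem below requires a normalization of $T_n$. For $\alpha=\beta=0$ we use Shahidi's normalization, as [BS] does. For $\alpha>\beta=0$, the elements $T_n$ and $aX_nT_n^{-1}$ satisfy the same relations. We take the one that acts by $Q_n$ on the module attached to the generic summand of $\rho^-\rtimes\sigma$. This choice is not discussed in [BS], but §3.3 shows that it is necessary.

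**Theorem B.** *We have $\Pi\cong H\otimes_{H_0}\epsilon$, where $\epsilon(T_i)=q^t$ for $i<n$ and, in type C, $\epsilon(T_n)=q^{t(\alpha+\beta)}$.*

### 1.3. Previous work, and what is new

Theorem A in type A is due to Chan and Savin [CS2, §2.2]. They turn (1) into a functional equation for a Laurent polynomial and solve it coefficient by coefficient.

Theorem A in type C and Theorem B are the main results of Bakić and Savin [BS]. They start from the type A result and solve a second functional equation. It has six infinite families of solutions, which they reduce to normal form case by case. They then identify $\Pi$ by computing the action of $T_0,\dots,T_n$ on generalized Steinberg representations of $G$.

Analogues of Theorem B are known for Iwahori blocks [CS1, Luo], for $\mathrm{GL}_n$ [CS2], and for principal series blocks [MP, So]. Opdam and Solleveld [OS] describe genericity in Hecke algebra terms for all simply generic blocks. The papers [So, OS] cover far more groups than we do, and work with intertwining operators renormalized by a Whittaker datum. In the conventions of these papers, $\epsilon$ becomes the sign character.

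What is new here is the proof.

1. No functional equation is solved. One degree argument treats types A and C together. It works for all nonzero complex parameters and does not use the braid relations.
2. Theorem B follows by evaluating the normal form in Theorem A once for each $i<n$ and twice for $i=n$. This needs no Steinberg representations of higher rank and no formula for $T_i$ in terms of the zeros and poles of intertwining operators.

We keep the plan of [CS2, BS]: prove freeness over $A$, classify, then test on generic quotients. The short proof of freeness in §3.2 is the argument of [BS], based on [BH], and is included in full. Reduction to the groups $L_i$ is a standard device; compare [So].

## 2. Proof of Theorem A

Fix $i$ and drop it from the notation. Given an $A$-basis vector $v$ of $V$, write $Tv=fv$ with $f\in A$, and put $g=f-z$. By (2),

$$T(hv)=(h^sg+zh)\,v\qquad(h\in A). \tag{5}$$

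**Lemma.** *We have $f\in\mathbb C[Y^{\pm1}]$, and there is an integer $m$ such that $Y^{-m}g$ is finite and nonzero both at $Y=0$ and at $Y=\infty$.*

*Proof.* By (5), $T^2v=(f^sg+zf)v$. By (1) and (3), $T^2v=((z+z^s)f+Q)v$. Hence $f^sg-z^sf=Q$. Substituting $f=g+z$ gives

$$g\,g^s=Q+z\,z^s. \tag{6}$$

The right side lies in $\mathbb C(Y)$, and by (3) its value at $Y=0$ is $Q\ne0$.

Let $\ell:\mathbb Z^n\to\mathbb Z$ be any linear form vanishing on the exponent of $Y$. Grade $A$ by $\ell$, and let $\deg$ be the top degree, extended additively to the fraction field. Nonzero elements of $\mathbb C(Y)$ have degree $0$. The involution $s$ preserves $\deg$, since it multiplies each monomial by a power of $Y$. So (6) gives $\deg g=0$, and therefore $\deg f\le0$.

The same holds for $-\ell$. Thus every such $\ell$ vanishes on every exponent occurring in $f$, which means $f\in\mathbb C[Y^{\pm1}]$.

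Now choose $m$ so that $u=Y^{-m}g$ is finite and nonzero at $\infty$. By (6), $u(Y)u(1/Y)\to Q$ as $Y\to0$. So $u$ is finite and nonzero at $0$ as well. ∎

Since $f=g+z$, the Lemma and (3) have two immediate consequences.

* If $m=0$, then $f$ is finite at $0$ and $\infty$, so $f$ is constant.
* If $m=-1$, then $f(\infty)=Q-1$ and $f$ has a simple pole at $0$. So $f=Q-1+\kappa Y^{-1}$ with $\kappa\neq0$.

Restore the indices. By (5), replacing $v$ by $X^\lambda v$, with $\lambda\in\mathbb Z^n$, multiplies $g_i$ by $(X^\lambda)^{s_i}/X^\lambda$. The integers $m_i$ therefore change by

$$m_i\mapsto m_i-\lambda_i+\lambda_{i+1}\quad(i<n),\qquad m_n\mapsto m_n-2\lambda_n .$$

In type C, choose $\lambda_n$ to make $m_n\in\{0,-1\}$. In type A, take $\lambda_n=0$. Then choose $\lambda_{n-1},\dots,\lambda_1$ in turn to make every other $m_i$ zero. This gives the required vector $v$.

It remains to recognize the induced modules. If (4) does not occur, then $H_0$ acts on $v$ by a character $\epsilon$. By (2), $H=AH_0$. So $H\otimes_{H_0}\epsilon$ is generated over $A$ by $1\otimes1$. The natural map to $V$ sends this generator to the basis vector $v$, and hence is an isomorphism.

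Suppose (4) holds. Then $v$ is an eigenvector of

$$T_n':=aX_nT_n^{-1}=b^{-1}X_n(T_n-Q_n+1).$$

Relations (1) and (2) give $cX_iT_i^{-1}=T_iX_{i+1}$ for $i<n$. Hence

$$T_0=(T_1\cdots T_{n-1})\,T_n'\,(T_1\cdots T_{n-1})^{-1}.$$

So $H_n$ is generated by $T_1,\dots,T_{n-1},T_n'$, and it acts on $v$ by a character. Since $A+AT_n'=A+AT_n$, relation (2) also gives $H=AH_n$. We conclude as before. ∎

## 3. Proof of Theorem B

### 3.1. Standard facts

Write $I_L(\chi)=i_M^L(\tau\otimes\chi)$. Besides Heiermann's presentation we use the following facts, all of which also underlie the proof in [BS].

**(F1) Bernstein's theory** [Re, Chapters IV and VI]. Parabolic induction is left adjoint to the Jacquet functor for the opposite parabolic subgroup. The representation $\Gamma_L$ is projective and has a nonzero map to every irreducible subquotient of $I_L(\chi)$. For $L=L_i$, the geometric lemma gives $\dim\operatorname{Hom}_L(\Gamma_L,I_L(\chi))=2$.

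Moreover, every smooth representation of $M^\circ$ splits into two parts. One is a direct sum of $M$-conjugates of $\tau_0$, and the other has no such subquotient.

**(F2) Jacquet modules of $W_G$** [BH, §2.2]. The Jacquet module of $W_G$ for the parabolic subgroup opposite to $LU$ is isomorphic to $W_L$.

**(F3) Uniqueness and heredity** [Ro, CaS]. An irreducible representation has at most one Whittaker functional up to scalars. The space of Whittaker functionals on $I_L(\chi)$ is one-dimensional, spanned by the Jacquet integral.

In particular, if $\pi$ is an irreducible unitary generic representation of $L$, then
$$\operatorname{Hom}_L(W_L,\pi)=\operatorname{Hom}_{U\cap L}(\pi^\vee,\psi^{-1})\cong\mathbb C,$$
because $\pi^\vee$ is the complex conjugate of $\pi$.

**(F4) Rank one.** The representation $\nu^{1/2}\rho\times\nu^{-1/2}\rho$ is reducible and has a generic discrete series subrepresentation [Z, §9]. If $\rho'$ is unitary cuspidal, $e>0$, and $\nu^e\rho'\rtimes\sigma$ is reducible, then it too has a generic discrete series subrepresentation [Sh2, Theorem 8.1]. In positive characteristic, the last genericity statement is a special case of the standard module theorem of [dCHL].

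### 3.2. The argument

By (F1) and (F2), for every standard $L\supseteq M$,

$$\Pi\cong\operatorname{Hom}_L(\Gamma_L,W_L)\quad\text{as }\operatorname{End}_L(\Gamma_L)\text{-modules}. \tag{7}$$

We use this first with $L=M$ and then with $L=L_i$.

**Step 1: $\Pi$ is free of rank one over $A$.** Put $W^\circ=\text{c-ind}_{U\cap M}^{M^\circ}\psi$, so that $W_M=\text{c-ind}_{M^\circ}^MW^\circ$. By (F3),
$$\operatorname{Hom}_{M^\circ}(W^\circ,\tau)=\operatorname{Hom}_M(W_M,\tau)\cong\mathbb C.$$
By (F1), $W^\circ$ is therefore the sum of a single conjugate of $\tau_0$ and a representation $W'$ having no conjugate of $\tau_0$ as a subquotient. Thus $W_M\cong E\oplus\text{c-ind}_{M^\circ}^MW'$. By Frobenius reciprocity, $E$ has no nonzero map to the second summand. So (7) gives $\Pi\cong\operatorname{End}_M(E)=A$.

Choose a basis vector $v$ of $\Pi$ as in Theorem A, and write $T_iv=f_iv$.

**Step 2: evaluating $f_i$.** Consider the following pairs $(i,\chi)$, with $\chi$ trivial on the factors not mentioned.

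| $i$ | $\chi$ | $Y_i(\chi)$ |
|---|---|---|
| $i<n$ | $\nu^{-1/2},\ \nu^{1/2}$ on the factors $i,\ i+1$ | $c$ |
| $n$ | $\chi_+=\nu^{-\alpha}$ on the factor $n$ | $a$ |
| $n$ | $\chi_-=(\eta\circ\det)\,\nu^{-\beta}$ on the factor $n$ | $-b$ |

We claim that in each case

$$f_i(\chi)=Q_i. \tag{8}$$

Let $L=L_i$. The representation $I_L(\chi)$ is reducible and has an irreducible unitary generic quotient $\delta$. For a nonzero exponent, this follows from (F4) by taking Hermitian duals. For exponent zero, $I_L(\chi)$ is unitary, hence semisimple, and (F3) applies.

By (F1), $D=\operatorname{Hom}_L(\Gamma_L,\delta)$ is one-dimensional. It is spanned by the composite $\Gamma_L\to I_L(\chi)\to\delta$, so $A$ acts on it by evaluation at $\chi$.

By (F3), $\delta$ is a quotient of $W_L$. Since $\Gamma_L$ is projective, (7) gives a surjection $\Pi\to D$ commuting with $A$ and $T_i$. The image of $v$ is nonzero because $\Pi=Av$. Hence $T_i$ acts on $D$ by $f_i(\chi)$.

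Suppose $Y_i(\chi)\neq\pm1$. Relation (2) with $h=Y_i$ shows that $T_i$ acts on the line $D$ by $z_i(\chi)$. This equals $Q_i$, because

$$Q_i-z_i=\frac{Y_i-c}{Y_i-1}\quad(i<n),\qquad Q_n-z_n=\frac{(Y_n-a)(Y_n+b)}{Y_n^2-1}.$$

The case $Y_i(\chi)=\pm1$ occurs only for $i=n$ and exponent zero. There $T_n$ acts on $D$ by $Q_n$ because of its normalization, as we check in §3.3. This proves (8).

**Step 3: conclusion.** For $i<n$, the function $f_i$ is constant, so $f_i=Q_i$ by (8). In type C, $f_n$ takes the value $Q_n$ at the two distinct points $X_n=a>0$ and $X_n=-b<0$. The function in (4) is injective in $X_n$, so (4) is excluded. Hence $f_n$ is the constant $Q_n$. Theorem B now follows from Theorem A. ∎

### 3.3. The normalization of $T_n$ when $\beta=0$

Let $L=L_n$, and let $D_\pm$ be the lines attached to $\chi_\pm$ in Step 2.

**The case $\alpha=\beta=0$.** Here $Q_n=1$. As in [BS], take $\tau_0$ to be the summand on which the Whittaker functional $\lambda$ of $\tau$ is nonzero. The functionals $\lambda\circ p_\chi$ all agree on $\tau_0$. By uniqueness, $\lambda\circ p_\chi$ therefore depends only on the isomorphism class of $\tau\otimes\chi$, that is, on the values $X_j(\chi)$.

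The same is then true of the functional $\Lambda_\chi:\Gamma_L\to I_L(\chi)\to\mathbb C$ given by the Jacquet integral. Shahidi's normalization [Sh1], as adopted in [BS, §3.2], is the condition

$$\Lambda_\chi\circ T_n=\Lambda_{s_n\chi}.$$

Since $X_n(\chi_\pm)=\pm1$, it gives $\Lambda_{\chi_\pm}\circ T_n=\Lambda_{\chi_\pm}$. By (F3), $\Lambda_{\chi_\pm}$ is nonzero and factors through the map $\Gamma_L\to\delta$ that spans $D_\pm$. So $T_n$ acts on $D_\pm$ by $1$, as required.

**The case $\alpha>\beta=0$.** Here $b=1$ and $Q_n=a$, and only $D_-$ is in question. We have $z_n=(a-1)X_n/(X_n-1)$. So one may adjoin $\omega=(X_1\cdots X_n)^{1/2}$ to $A$, with $\omega^{s_n}=\omega/X_n$, and keep (2).

The element $\omega$ commutes with $A$ and with $T_1,\dots,T_{n-1}$, and (2) gives $\omega T_n\omega^{-1}=T_n'$. Hence $T_n$ and $T_n'$ satisfy the same relations.

On $D_-$ we have $X_n=-1$, so $T_n'=-Q_n/T_n$ there. By (1), one of the two elements acts by $Q_n$ and the other by $-1$. Our normalization selects the first, as required.

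Theorem B is false for the other choice, since an $A$-basis vector with eigenvalue $Q_n$ would have nonzero image in $D_-$. For that choice $f_n$ is nonconstant, and Theorem A shows that $\Pi$ is induced from $H_n$ instead.

## 4. Complements

**Arbitrary components.** Every Bernstein component of $G$ has a representative
$$\rho_1^{\otimes n_1}\otimes\cdots\otimes\rho_d^{\otimes n_d}\otimes\sigma,$$
where for $j\ne j'$ the representation $\rho_j$ is not an unramified twist of $\rho_{j'}$ or of its dual. Its Hecke algebra is the tensor product of the algebras attached to the triples $(\rho_j,n_j,\sigma)$ [H1, H2]. If $\sigma$ is not generic, the argument of Step 1 gives $\Pi=0$. If $\sigma$ is generic, then $\Pi$ is the tensor product of the modules in Theorem B.

Indeed, Step 1 is unchanged, and the Lemma allows extra variables fixed by $s$. The changes of basis in §2 involve disjoint sets of variables for different $j$. So a single vector $v$ has the form of Theorem A for all $j$.

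To evaluate the $f_i$ belonging to the $j$-th group of factors, move that group next to $\sigma$. This changes $\Gamma_G$ by an $A$-linear isomorphism, because the cuspidal representations being interchanged are inertially inequivalent [Re, VI.10.1]. The transported generators are still induced from the groups $L_i$. To see this, note that any element satisfying (2) lies in $A+AT_i$, by inspection of its longest terms in the $A$-basis $\{T_w\}$. Steps 2 and 3, with the normalization of §3.3, now apply verbatim.

**Endomorphisms.** We also recover the result of [BH], reproved in [BS], that $\operatorname{End}_H(\Pi)$ is the centre of $H$. By Theorem B, the endomorphisms of $\Pi$ are the maps $v\mapsto hv$, where $h\in A$ satisfies $(T_i-Q_i)hv=0$ for all $i$. By (2),

$$(T_i-Q_i)hv=(z_i-Q_i)(h-h^{s_i})\,v.$$

Since $z_i\ne Q_i$, the condition says that $h$ is fixed by every $s_i$. These invariants form the centre of $H$ [Lus, Proposition 3.11].
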